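\documentclass[11pt]{amsart}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PMF}{PMF}
\DeclareMathOperator{\diam}{diam}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\FP}{\mathop{\raisebox{-2pt}{\mbox{\huge$\ast$}}}}
\newcommand{\ip}[1]{\medskip\paragraph{\emph{#1}}}
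\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Normal RAAGs without projection complexes]{Normal right-angled Artin subgroups of mapping class groups without projection complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clay--Mangahas--Margalit that high powers of mapping classes with orbit-overlapping supports normally generate a right-angled Artin group. The main step, that a spinning family generates a free product, is proved by ping-pong directly from the projection axioms. It uses no projection complex, modified distances, bounded geodesic image theorem, or Bass--Serre theory. The same argument gives the displacement estimate that previously required a distance formula. We also identify two conditions that are missing from the original statement, and show that they are necessary and sufficient for its conclusion.
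\end{abstract}

\maketitle

\section{Introduction}

Clay--Mangahas--Margalit \cite{CMM} found the first normal subgroups of mapping class groups that are non-free right-angled Artin groups. The purpose of this paper is to give a short proof of their main theorem.

\subsection{Overview}
Dahmani--Guirardel--Osin \cite{DGO} showed that a suitable power of a pseudo-Anosov mapping class has free normal closure. Their method, which goes back to Gromov, exhausts a space by a growing sequence of subsets called windmills. Clay--Mangahas--Margalit extended the result to reducible mapping classes with large support. The core of their work is the theorem that a spinning family of subgroups, acting on a projection complex of Bestvina--Bromberg--Fujiwara \cite{BBF}, generates a free product.

The windmills of \cite{CMM} grow by taking neighborhoods in the projection complex. The difficulty is to bound the projection of a windmill to an outside vertex by a constant that does not deteriorate as the windmill grows. This takes a three-part induction and a surgery on paths that uses three bounded image theorems. The simplest earlier proof that we know is due to Bestvina--Dickmann--Domat--Kwak--Patel--Stark \cite{BDDKPS}. They perturb the projections so that the strong axioms of \cite{BBFS} hold, use standard paths and the bounded geodesic image theorem in the resulting complex, and build a Bass--Serre tree from the windmills.

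We work with the axioms alone, and grow the windmill by the following rule.
\begin{quote}
\emph{Adjoin every point that is not hidden from the windmill by another outside point.}
\end{quote}
This rule absorbs every point at which the projection of the windmill has begun to spread. Errors are therefore not passed from one stage to the next, and the difficulty above disappears.

\ip{Outline of the introduction} Section~\ref{sec:state} states the main theorem and Section~\ref{sec:which} explains its hypotheses. Section~\ref{sec:spin} states the technical theorem and gives the sources of the ideas in its proof. Section~\ref{sec:outline} describes the rest of the paper.

\subsection{Statement of the main result}\label{sec:state}
We first recall the setting of \cite{CMM}. Let $S$ be a connected orientable surface of finite type, possibly with punctures and boundary, and let $G$ be a subgroup of $\Mod(S)$. For a subset $E$ of a group we write $E^{(n)}=\{e^n \mid e\in E\}$.

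\ip{Subsurfaces} Subsurfaces are taken up to isotopy. Each boundary curve either lies in $\partial S$ or is essential and non-peripheral, and no two components are isotopic. A subsurface $Y$ has $a_Y$ annular components and $b_Y$ other components. The Dehn twists about its annular components generate a subgroup $\Delta_Y\cong\Z^{a_Y}$ of $\Mod(S)$.

Two connected subsurfaces \emph{overlap} if each has a non-peripheral boundary curve that cannot be isotoped off the other. Two general subsurfaces overlap if every component of one overlaps every component of the other. A family $\X$ of subsurfaces is \emph{$G$--overlapping} if its members lie in distinct $G$--orbits and any two distinct members of $G\cdot\X$ overlap. Distinct members of $G\cdot\X$ then have no component in common.

\ip{Partial pseudo-Anosov mapping classes} Let $Z$ be a connected non-annular subsurface, possibly $S$ itself. Collapsing its boundary curves to punctures gives a surface $\bar Z$ and a homomorphism $\Stab_G(Z)\to\Mod(\bar Z)$, written $f\mapsto\bar f$. We denote the image by $G_Z$.

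An element $f\in G$ is a \emph{partial pseudo-Anosov} with support $Z$ if it has a representative supported in $Z$ and $\bar f$ is pseudo-Anosov. Its \emph{axis} is the unordered pair of fixed points of $\bar f$ in $\PMF(\bar Z)$. It is \emph{NEC in $G$} if $\grp{\bar f}$ is normal in the stabilizer of this axis in $G_Z$. A nontrivial power of a Dehn twist has an annulus as its support and always counts as NEC.

\ip{Families of mapping classes} Let $\F\subseteq G$ consist of partial pseudo-Anosovs and nontrivial powers of Dehn twists. Let $\F_Z$ be the set of all $G$--conjugates of elements of $\F$ that have support $Z$. The family $\F$ is \emph{carried by} $\X$ if the support of each of its elements is a component of a member of $\X$, and $\F_Z$ is nonempty for every such component $Z$. It is \emph{$G$--independent} if no two distinct elements of $\F$ have $G$--conjugates with the same annular support, or with the same non-annular support and the same axis.

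Suppose that $\F$ is carried by a $G$--overlapping family $\X$. For $n\geq1$ and $Y\in G\cdot\X$, set
\[
R_Y=\grp{\,\F_Z^{(n)} \mid Z \text{ is a component of } Y\,}.
\]
This is the group called $R_Y$ in \cite{CMM}. Indeed, for $f\in\F$ and $g\in G$, the support of $gfg^{-1}$ is a component of $X\in\X$ exactly when the support of $f$ is and $gX=X$.

\ip{Two nondegeneracy conditions} Suppose also that $\F$ is $G$--independent and that its elements are NEC. Let $Z$ be a non-annular component of $Y\in G\cdot\X$, and let $f,f'\in\F_Z$ have the same axis. By independence they are conjugate by an element of $G$, which must preserve $Z$ and the axis. The NEC condition gives $\bar f'=\bar f^{\pm1}$, and so by \cite[Proposition 3.19]{FM}
\begin{equation}\label{eq:t}
f'=f^{\pm1}t,\qquad\text{where $t$ is a product of powers of twists about curves of $\partial Z$.}
\end{equation}
Note that $t$ commutes with $f$. We consider the following conditions, imposed for all such $Y$ and $Z$.
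\begin{enumerate}
\item[(A)] The group $G_Z$ is not virtually cyclic.
\item[(B)] Every $t$ that occurs in \eqref{eq:t} lies in $\Delta_Y$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $G\leqslant\Mod(S)$, let $\X$ be a $G$--overlapping family, and let $\F\subseteq G$ be a finite $G$--independent family of NEC elements carried by $\X$. If \textup{(A)} and \textup{(B)} hold, then there is an $N$ such that the following are true for all $n\geq N$.
\begin{enumerate}
\item For every set $\calY$ of representatives of the $\ncl{\F^{(n)}}_G$--orbits in $G\cdot\X$,
\[
\ncl{\F^{(n)}}_G\cong\FP_{Y\in\calY}R_Y .
\]
For some choice of $\calY$ the isomorphism is induced by inclusion.
\item For every $Y\in G\cdot\X$ we have $R_Y\cong F_\infty^{b_Y}\times\Z^{a_Y}$.
\end{enumerate}
Conversely, if \textup{(A)} or \textup{(B)} fails, then \textup{(2)} is false for every $n\geq1$.
\end{theorem}

\subsection{Which hypotheses?}\label{sec:which}
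Conditions (A) and (B) do not appear in \cite[Theorem 1.1]{CMM}. The converse above shows that adding them loses nothing: we prove that theorem in every case in which its conclusion is true.

Neither condition follows from the other hypotheses. Condition (A) fails when $G$ is generated by one pseudo-Anosov element. For (B), let $S$ be a torus with one boundary curve $\partial$, let $G=\Mod(S)$ and $\X=\{S\}$, and let $a$ and $b$ be curves that meet once. Conjugation by $g=T_aT_bT_a$ exchanges $T_a$ and $T_b$, so the pseudo-Anosov element $f=T_aT_b^{-1}T_\partial$ satisfies $gfg^{-1}=f^{-1}T_\partial^2$. Some power of $f$ is NEC. But the normal closure of $f^n$ always contains the central element $T_\partial^{2n}$, so it is never $F_\infty$.

Condition (B) is automatic when $Z$ has no boundary. It is also automatic, with $t=1$, if one reads the NEC condition as saying that $\grp f$ itself is normal in the stabilizer of its axis in $\Stab_G(Z)$. Condition (A) is used only to show that the free groups in (2) have infinite rank.

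\subsection{Spinning families}\label{sec:spin}
A \emph{projection system} with constant $\theta\geq0$ is a set $\Y$ together with functions $d_y\colon(\Y\setminus\{y\})^2\to[0,\infty)$, one for each $y\in\Y$, that satisfy the axioms of \cite{BBF}:
\begin{enumerate}
\item[(P1)] each $d_y$ is symmetric and satisfies the triangle inequality;
\item[(P2)] if $d_y(x,z)>\theta$, then $x\neq z$ and $d_z(x,y)\leq\theta$;
\item[(P3)] given $x$ and $z$, only finitely many $y$ have $d_y(x,z)>\theta$.
\end{enumerate}
Axiom (P2) includes the bound $d_y(x,x)\leq\theta$.

Let a group $\Gamma$ act on $\Y$ so that $d_{gy}(gx,gz)=d_y(x,z)$. A family of subgroups $R_y\leqslant\Stab_\Gamma(y)$ is \emph{$L$--spinning} if $gR_yg^{-1}=R_{gy}$ for all $g$ and $y$, and $d_y(x,rx)\geq L$ for all $x\neq y$ and all nontrivial $r\in R_y$. Some of the $R_y$ may be trivial.

\begin{theorem}\label{thm:spin}
Let $\{R_y\}$ be an $L$--spinning family with $L>20\theta$, and let $H$ be the group generated by all of the $R_y$.
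\begin{enumerate}
\item There is a set $\calO$ of representatives of the $H$--orbits in $\Y$ such that $H=\FP_{y\in\calO}R_y$.
\item For every $o\in\Y$ and $h\in H\setminus R_o$ there is a $y\notin\{o,ho\}$ with $d_y(o,ho)\geq L-18\theta$. In particular, $\Stab_H(o)=R_o$.
\end{enumerate}
\end{theorem}

Part (1) recovers \cite[Theorem 1.6]{CMM}. Part (2) takes the place of the distance formula \cite[Proposition 7.1]{CMM}. To use it in this way, we will add the vertices of a curve graph to a projection system and give them trivial subgroups.

\ip{Relation to earlier work} The windmill strategy is that of \cite{DGO}, and our pivot points come from \cite{CMM}. The closest precedent for our growth rule is Dahmani's unfolding of composite windmills \cite{Dahmani}. There one adjoins ``osculators,'' among them points at which the windmill has a large projection. That argument is designed for families with commuting members and relies on the modified distances of \cite{BBF}. Ping-pong with (P2) appears in \cite{Mangahas,CLM}, and Lemma~\ref{lem:pivot} is a counterpart of the canoeing of \cite{BDDKPS}. The exhaustion argument in Section~\ref{sec:proof} is a form of the ordering argument of \cite{BBF}. Statements of Greendlinger type, like (2), appear in \cite{DGO,Dahmani,CM}. Our contribution is a single growth rule for which the induction closes using the unmodified axioms, together with the shorter passage from Theorem~\ref{thm:spin} to Theorem~\ref{thm:main}.

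\subsection{Outline of the paper}\label{sec:outline}
Section~\ref{sec:systems} lists the geometric facts that we quote and constructs the projection systems that we need. Sections~\ref{sec:windmills} and~\ref{sec:proof} prove Theorem~\ref{thm:spin}. They quote nothing and can be read first. We then apply that theorem twice, as in \cite{CMM}: to the axes in one component in Section~\ref{sec:pa}, and to the subsurfaces themselves in Section~\ref{sec:main}.

\section{Projection systems from geometry}\label{sec:systems}

The three lemmas in this section are standard; compare \cite{BF}, \cite[Theorem H]{BBF}, \cite[Section 4.5]{DGO}, and \cite[Section 3]{CMM}. We include proofs to have them in exactly the form that we use.

\subsection{Quasiconvex sets}
Let $\calC$ be a connected hyperbolic graph, and let $\{A_\alpha\}$ be an indexed family of nonempty, uniformly quasiconvex sets of vertices. Write $\pi_\alpha(x)$ for the set of points of $A_\alpha$ nearest to $x$. The following holds for every sufficiently large constant $c$ (see \cite[Chapter 10, Proposition 2.1]{CDP}; the last clause follows from the inequality by thinness of triangles).
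\begin{enumerate}
\item[(H)] If $p\in\pi_\alpha(x)$, $q\in\pi_\alpha(y)$, and $d(p,q)>c$, then $d(x,y)\geq d(x,p)+d(p,q)+d(q,y)-c$, and every geodesic from $x$ to $y$ has vertices within $c$ of $p$ and of $q$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:lip}
\diam\big(\pi_\alpha(x)\cup\pi_\alpha(y)\big)\leq d(x,y)+c .
\end{equation}

\begin{lemma}\label{lem:qc}
Suppose that $\diam\pi_\alpha(A_\beta)\leq c$ whenever $\alpha\neq\beta$. Then the functions $d_\alpha(\beta,\gamma)=\diam(\pi_\alpha(A_\beta)\cup\pi_\alpha(A_\gamma))$ form a projection system with $\theta=11c$.
\end{lemma}

\begin{proof}
Axiom (P1) is clear. Suppose that $d_\alpha(\beta,\gamma)>11c$. Then $\beta\neq\gamma$, and every point of $\pi_\alpha(A_\beta)$ is more than $9c$ from every point of $\pi_\alpha(A_\gamma)$.

Fix $x\in A_\beta$. Applying (H) to $x$ and a point of $\pi_\gamma(x)$ gives $d(x,A_\gamma)>d(x,A_\alpha)$. If also $d_\gamma(\beta,\alpha)>11c$, we would obtain the opposite inequality. This proves (P2).

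For (P3), fix a geodesic from $A_\beta$ to $A_\gamma$. By (H) it has vertices $s$ and $s'$ within $c$ of $A_\alpha$ with $d(s,s')>7c$. If both were within $c$ of some $A_{\alpha'}$ with $\alpha'\neq\alpha$, then $\pi_\alpha(A_{\alpha'})$ would come within $3c$ of both, and would have diameter greater than $c$. So the pair $(s,s')$ determines $\alpha$, and there are finitely many pairs.
\end{proof}

\subsection{Axes of pseudo-Anosov mapping classes}\label{sec:axes}
Let $Z$ be the support of a partial pseudo-Anosov and let $\calC(Z)$ be its curve graph. An isometry $f$ has translation length $\tau(f)=\lim d(x,f^kx)/k$, and $f^k$ moves every vertex at least $|k|\tau(f)$. We quote three facts about a pseudo-Anosov $f\in\Mod(\bar Z)$.
\begin{enumerate}
\item[(M1)] The graph $\calC(Z)$ is connected and hyperbolic, and $\tau(f)>0$ \cite{MM1}.
\item[(M2)] For each vertex $x$ and each $D$ there is an $M>0$ such that only finitely many elements of $\Mod(\bar Z)$ move both $x$ and $f^Mx$ by at most $D$ \cite[Proposition 11]{BF}.
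\item[(M3)] The stabilizer of the axis of $f$ is virtually cyclic, since it acts properly on a Teichm\"uller geodesic. A pseudo-Anosov with an orbit in a bounded neighborhood of an orbit of $f$ shares a power with $f$, and so has the same axis \cite[Proposition 6]{BF}.
\end{enumerate}
When $\bar Z$ is a once-punctured torus or a four-punctured sphere, $\calC(Z)$ is the Farey graph. The same facts hold there; for (M2) see \cite[Proposition 5.2]{Osin}.

Let $\A$ be a union of finitely many $G_Z$--orbits of axes of pseudo-Anosov elements of $G_Z$, and fix a vertex $x_0$. Choose one $\alpha$ in each orbit, set $A_\alpha=\Stab_{G_Z}(\alpha)\cdot x_0$, and set $A_{g\alpha}=gA_\alpha$ for $g\in G_Z$. By (M1) and (M3), each of these sets is at finite Hausdorff distance from a quasigeodesic line, namely an orbit of a pseudo-Anosov with that axis. As there are finitely many of them up to translation, they are uniformly quasiconvex.

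\begin{lemma}\label{lem:axes}
The diameters of the sets $\pi_\alpha(A_\beta)$, for distinct $\alpha,\beta\in\A$, are uniformly bounded.
\end{lemma}

\begin{proof}
If not, there are chosen representatives $\alpha,\beta$ and elements $g_k\in G_Z$ with $g_k\beta\neq\alpha$ and $\diam\pi_\alpha(g_kA_\beta)\to\infty$. Let $f\in G_Z$ be pseudo-Anosov with axis $\beta$. By (H) and the Morse lemma, there is an $\epsilon$ such that longer and longer stretches of the quasigeodesics $(g_kf^jx_0)_j$ lie within $\epsilon$ of $A_\alpha$. Pass to a subsequence, and multiply $g_k$ on the right by a power of $f$ and on the left by an element of $\Stab_{G_Z}(\alpha)$, to arrange that
\[
d(g_kx_0,x_0)\leq\epsilon\qquad\text{and}\qquad d(g_kf^jx_0,A_\alpha)\leq\epsilon\ \text{ for } |j|\leq k .
\]
Given $M$, the points $g_kf^Mx_0$ with $k\geq M$ lie within $\epsilon$ of $A_\alpha$, and their distances from $x_0$ differ by at most $2\epsilon$. By the Morse lemma they fall into two sets, one for each direction along $A_\alpha$, whose diameters are bounded by some $D\geq2\epsilon$ independent of $M$. If the $k$th and $l$th points fall into the same set, then $g_l^{-1}g_k$ moves $x_0$ and $f^Mx_0$ by at most $D$.

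Taking $M$ from (M2), we see that the $g_k$ assume finitely many values. If $g$ occurs infinitely often, then the orbit $(gf^jx_0)_j$ of $gfg^{-1}$ stays within $\epsilon$ of $A_\alpha$. So $g\beta=\alpha$ by (M3), a contradiction.
\end{proof}

\subsection{Subsurface projections}
We assume from now on that $\chi(S)<0$. This is harmless: the torus may be replaced by the once-punctured torus, which has the same curves and mapping class group, and in the other cases Theorem~\ref{thm:main} is trivial.

Let $Z$ be an annulus or the support of a partial pseudo-Anosov. A multicurve $\mu$ that meets $Z$ essentially has a nonempty projection $\pi_Z(\mu)\subseteq\calC(Z)$, and these projections are $\Mod(S)$--equivariant. For an annulus, $\calC(Z)$ is the annular graph, on which the twist about the core has translation length $1$ \cite[Section 2]{MM2}. Set $\delta_Z(\mu,\nu)=\diam(\pi_Z(\mu)\cup\pi_Z(\nu))$. There is a constant $\theta_0$ such that the following hold whenever the projections involved are defined.
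\begin{enumerate}
\item[(S1)] We have $\diam\pi_Z(\mu)\leq\theta_0$ \cite[Lemma 2.3]{MM2}.
\item[(S2)] If $Z$ and $Z'$ overlap, then $\min\{\delta_Z(\mu,\partial Z'),\delta_{Z'}(\mu,\partial Z)\}\leq\theta_0$ \cite{Behrstock,Mangahas}.
\item[(S3)] Given $\mu$ and $\nu$, only finitely many $Z$ have $\delta_Z(\mu,\nu)>\theta_0$ \cite[Lemma 5.3]{BBF}.
\end{enumerate}

\begin{lemma}\label{lem:sub}
Let $\X$ be as in Theorem~\ref{thm:main}. Define $d_Y(X,X')$ to be the maximum of $\delta_Z(\partial X,\partial X')$ over the components $Z$ of $Y$. Then $G\cdot\X$ is a projection system with $\theta=2\theta_0$.
\end{lemma}

\begin{proof}
Axiom (P1) is clear, and (S1) gives $d_Y(X,X)\leq\theta$. Suppose that $d_Y(X,Y')$ and $d_{Y'}(X,Y)$ both exceed $2\theta_0$, with the maxima attained at $Z$ and $Z'$. By (S1), both $\delta_Z(\partial X,\partial Z')$ and $\delta_{Z'}(\partial X,\partial Z)$ exceed $\theta_0$, contrary to (S2). This proves (P2). Since a member of $G\cdot\X$ is determined by any one of its components, (S3) gives (P3).
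\end{proof}

\section{Windmills and visible points}\label{sec:windmills}

In this section we carry out one step in the growth of a windmill. Fix a projection system $\Y$ and an $L$--spinning family with $L>20\theta$. We will twice use the following observation:
\begin{equation}\label{eq:star}
\text{if } d_y(x,x')>2\theta \text{ and } z\notin\{x,x',y\}, \text{ then } d_z(x,y)\leq\theta \text{ or } d_z(x',y)\leq\theta .
\end{equation}
Indeed, one of $d_y(x,z)$ and $d_y(x',z)$ exceeds $\theta$, and (P2) applies.

\subsection{Visible points}
Write $\diam_z$ for diameter with respect to $d_z$. Call a nonempty set $W\subseteq\Y$ \emph{thin} if $\diam_zW\leq10\theta$ for all $z\notin W$. Call a point $v\notin W$ \emph{visible} from $W$ if
\[
\text{for every } z\notin W\cup\{v\} \text{ there is a } w\in W \text{ with } d_z(v,w)\leq3\theta .
\]
For the rest of the section, $W$ is a thin set, $V$ is the set of all points visible from $W$, and
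\[
U=W\cup V,\qquad K=\grp{R_v\mid v\in V}.
\]
Our goal is to show that $K\cdot U$ is thin.

\begin{lemma}\label{lem:visible}
We have $\diam_v(U\setminus\{v\})\leq16\theta$ for $v\in V$, and $\diam_zU\leq8\theta$ for $z\notin U$.
\end{lemma}

\begin{proof}
For any $z\notin W$, the definition of visibility gives
\[
\diam_z(U\setminus\{z\})\leq\diam_zW+6\theta .
\]
The first bound follows. By \eqref{eq:star}, every $y\notin W$ with $\diam_yW>2\theta$ is visible. Hence $\diam_zW\leq2\theta$ when $z\notin U$, and the second bound follows.
\end{proof}

The second bound makes no use of the thinness of $W$. This is why the constants do not grow.

\subsection{Pivot points}
A \emph{reduced word} on $V$ is a product $g=r_1\cdots r_k$, where $r_j$ is a nontrivial element of $R_{v_j}$, each $v_j$ lies in $V$, and $v_j\neq v_{j+1}$. Every element of $K$ is represented by a reduced word, possibly empty. The \emph{pivot points} of the word are $p_j=r_1\cdots r_{j-1}v_j$ for $1\leq j\leq k$.

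\begin{lemma}\label{lem:pivot}
Let $g=r_1\cdots r_k$ be a nonempty reduced word on $V$. Let $x,x'\in U$, with $x\neq v_1$ and $x'\neq v_k$. Then each $p_j$ is distinct from $x$ and $gx'$, and
\[
d_{p_j}(x,gx')\geq L-18\theta>2\theta .
\]
\end{lemma}

\begin{proof}
We induct on $k$. Fix $j$, and set $a=r_{j-1}^{-1}\cdots r_1^{-1}x$ and $b=r_{j+1}\cdots r_kx'$.

We claim that $b\neq v_j$ and that $d_{v_j}(b,u)\leq\theta$ for some $u\in U\setminus\{v_j\}$. If $j=k$, take $u=x'$. If $j<k$, apply the inductive hypothesis to the word $r_{j+1}\cdots r_k$ and the points $v_j$ and $x'$. It gives $d_{v_{j+1}}(v_j,b)>\theta$, so by (P2) the claim holds with $u=v_{j+1}$.

The same claim holds for $a$, using the word $r_{j-1}^{-1}\cdots r_1^{-1}$. Lemma~\ref{lem:visible} now gives $d_{v_j}(a,b)\leq18\theta$. The element $r_1\cdots r_{j-1}$ carries $(a,v_j,r_jb)$ to $(x,p_j,gx')$. Therefore $p_j\notin\{x,gx'\}$, and
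\[
d_{p_j}(x,gx')=d_{v_j}(a,r_jb)\geq d_{v_j}(b,r_jb)-d_{v_j}(a,b)\geq L-18\theta. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:thin}
The set $K\cdot U$ is thin.
\end{lemma}

\begin{proof}
By $K$--invariance, it suffices to show that $d_z(x,gx')\leq10\theta$ for all $z\notin K\cdot U$, all $x,x'\in U$, and all reduced words $g=r_1\cdots r_k$. We induct on $k$. The case $k=0$ is Lemma~\ref{lem:visible}. If $x'=v_k$ we can delete $r_k$, and if $x=v_1$ we can translate by $r_1^{-1}$ and so delete $r_1$. We may therefore assume that Lemma~\ref{lem:pivot} applies.

Set $p_0=x$ and $p_{k+1}=gx'$. Let $j$ be the largest index in $\{0,\dots,k\}$ with $d_z(x,p_j)\leq\theta$. Then $d_z(p_{j+1},gx')\leq\theta$. This is clear if $j=k$, and otherwise it follows from Lemma~\ref{lem:pivot} and \eqref{eq:star} with $y=p_{j+1}$. Finally, $p_j$ and $p_{j+1}$ both lie in the translate $r_1\cdots r_jU$, which does not contain $z$. So $d_z(p_j,p_{j+1})\leq8\theta$ by Lemma~\ref{lem:visible}, and $d_z(x,gx')\leq\theta+8\theta+\theta$.
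\end{proof}

\section{Proof of the technical theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:spin} by iterating the construction of Section~\ref{sec:windmills}, starting from a single point.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Fix any $o\in\Y$, and set $W_0=\{o\}$ and $H_0=R_o$. Given $W_i$ and $H_i$, let $V_i$ be the set of points visible from $W_i$, and define
\[
K_i=\grp{R_v\mid v\in V_i},\qquad H_{i+1}=\grp{K_i,H_i},\qquad W_{i+1}=K_i\cdot(W_i\cup V_i).
\]
Each $W_i$ is thin by Lemma~\ref{lem:thin}. If $H_i$ preserves $W_i$, then it preserves $V_i$ and normalizes $K_i$, so $H_{i+1}=K_iH_i$ and this group preserves $W_{i+1}$. By induction these statements hold for all $i$. Likewise $R_y\leqslant H_i$ for all $y\in W_i$.

\step{Step 1: The $W_i$ exhaust $\Y$.} Let $W_\infty=\bigcup W_i$, and suppose that $y_0\notin W_\infty$. Only finitely many $z$ have $d_z(o,y_0)>3\theta$. If they all lay in $W_\infty$, then they would all lie in some $W_i$, and $y_0$ would be visible from $W_i$. So one of them lies outside $W_\infty$. Repeating this gives an infinite sequence $y_0,y_1,\dots$ outside $W_\infty$ with
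\[
d_{y_{j+1}}(o,y_j)>3\theta,\qquad\text{and hence}\qquad d_{y_j}(o,y_{j+1})\leq\theta .
\]
We claim that $y_j\neq y_i$ and $d_{y_j}(o,y_i)>2\theta$ whenever $j>i$. This is clear for $j=i+1$. If it holds for $j$, then $d_{y_j}(y_i,y_{j+1})>2\theta-\theta$. By (P2) we get $y_{j+1}\neq y_i$ and $d_{y_{j+1}}(y_i,y_j)\leq\theta$, so $d_{y_{j+1}}(o,y_i)>3\theta-\theta$. This proves the claim. The $y_j$ are thus distinct, and they violate (P3) for the pair $o,y_0$.

It follows that $W_\infty=\Y$ and $H=\bigcup H_i$.

\step{Step 2: Large projections.} Let $g$ be a nonempty reduced word on $V_i$ and let $h\in H_i$. The points $o$ and $ho$ lie in $W_i$, which is disjoint from $V_i$. So Lemma~\ref{lem:pivot} gives
\begin{equation}\label{eq:large}
d_{v_1}(o,gho)\geq L-18\theta>\theta,\qquad\text{and in particular}\qquad gho\neq o .
\end{equation}
Every element of $H_{i+1}\setminus H_i$ has the form $gh$. Since $o$ was arbitrary, this proves part (2) at every point of $\Y$.

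\step{Step 3: The free product.} By \eqref{eq:large}, $K_i\cap H_i$ is trivial. By part (2), the stabilizer in $H$ of a point $v\in V_i$ is $R_v\leqslant K_i$. Hence $H_i$ acts freely on $V_i$. Let $\calO_i$ be a set of orbit representatives for this action, and consider the natural surjection
\[
\Big(\FP_{v\in\calO_i}R_v\Big)*H_i\longrightarrow H_{i+1}.
\]
By moving the letters from $H_i$ to the right, we can write any element of the domain as $gh$, where $h\in H_i$ and $g$ is a reduced word in the subgroups $h'R_vh'^{-1}$ with $(h',v)\in H_i\times\calO_i$. The points $h'v$ are distinct, so $g$ maps to a reduced word on $V_i$. By \eqref{eq:large}, the image of $gh$ is trivial only if $g$ is empty and $h=1$. The map is therefore an isomorphism.

Taking the union over $i$ gives $H=\FP_{y\in\calO}R_y$, where $\calO=\{o\}\cup\bigcup\calO_i$. By Step 1, $\calO$ meets every $H$--orbit. Distinct nontrivial factors of a free product are not conjugate, so $\calO$ can meet an orbit twice only if the corresponding groups $R_y$ are trivial. Discarding such repetitions proves part (1).
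\end{proof}

\section{Proof of the pseudo-Anosov case}\label{sec:pa}

In this section we treat a single non-annular component. We assume the hypotheses of Theorem~\ref{thm:main}, including (A) and (B).

\begin{proposition}\label{prop:pa}
Let $Z$ be a non-annular component of $X\in\X$, and let $L>0$. For all sufficiently large $n$ there is a subgroup $\Phi_Z$, generated by a subset of $\F_Z^{(n)}$, such that
\begin{enumerate}
\item $\F_Z^{(n)}\subseteq\Phi_Z\,\Delta_X^{(n)}$,
\item each nontrivial element of $\Phi_Z$ moves each vertex of $\calC(Z)$ at least $L$, and
\item $\Phi_Z\cong F_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\A$ be the set of axes of elements of $\F_Z$. It consists of at most $|\F|$ orbits of $G_Z$. Let $\tau>0$ be the least translation length on $\calC(Z)$ of an element of $\F_Z$.

Let $\Y$ be the disjoint union of $\A$ and the vertex set of $\calC(Z)$. To an axis $\alpha$ we associate the set $A_\alpha$ of Section~\ref{sec:axes}, and to a vertex $x$ we associate $A_x=\{x\}$. By Lemma~\ref{lem:axes} and \eqref{eq:lip}, Lemma~\ref{lem:qc} applies for a suitable $c$. So $\Y$ is a $G_Z$--invariant projection system with $\theta=11c$. None of this depends on $n$. Take $n$ with $n\tau\geq L+20\theta$.

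\step{Step 1: Freeness.} The group $\Stab_G(Z)$ preserves $X$, so it normalizes $\Delta=\Delta_X^{(n)}$. The quotient $\Gamma=\Stab_G(Z)\Delta/\Delta$ surjects onto $G_Z$ and hence acts on $\Y$. For $f\in\F_Z$ with axis $\alpha$, let $Q_\alpha\cong\Z$ be the image of $\grp{f^n}$ in $\Gamma$. By \eqref{eq:t} and (B), this depends only on $\alpha$. For a vertex $x$, let $Q_x$ be trivial.

A nontrivial element of $Q_\alpha$ preserves $A_\alpha$ and moves each of its points at least $n\tau$. So this family is $n\tau$--spinning. By Theorem~\ref{thm:spin}(1), the normal subgroup $Q$ that it generates is free, with a basis consisting of one generator of some $Q_\alpha$ for each $Q$--orbit in $\A$. Lift this basis to $\F_Z^{(n)}$, inverting elements if necessary, and let $\Phi_Z$ be the group generated by the lifts. Then $\Phi_Z\to Q$ is an isomorphism, which gives (1).

\step{Step 2: Displacement.} Let $h\in Q$ be nontrivial and let $x$ be a vertex of $\calC(Z)$. Apply Theorem~\ref{thm:spin}(2) with $o=x$, and then \eqref{eq:lip}. For some $y\in\Y$ we obtain
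\[
d(x,hx)\geq d_y(x,hx)-c\geq n\tau-18\theta-c\geq L .
\]
This gives (2). It also shows that $Q$ embeds in $G_Z$ as a normal subgroup.

\step{Step 3: Infinite rank.} Suppose that $Q$ has finite rank $r$. Then $G_Z/Q$ acts on the $r$--element set $\A/Q$ with at most $|\F|$ orbits. Since $\Stab_Q(\alpha)=Q_\alpha$, the point stabilizers are the groups $\Stab_{G_Z}(\alpha)/Q_\alpha$. These have order at least $n$, and they are finite by (M3). So $q=[G_Z:Q]$ is finite, and
\[
\frac{r-1}{q}<\frac rq\leq\frac{|\F|}{n}.
\]
By Schreier's formula, the ratio $(r-1)/q$ is the same for all free subgroups of finite index in $G_Z$. By (A) it is positive. The inequality therefore bounds $n$, and (3) holds for all larger $n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to assemble the components of each subsurface and apply Theorem~\ref{thm:spin} a second time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
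Assume (A) and (B). Give $G\cdot\X$ the projection system of Lemma~\ref{lem:sub}, and fix $L>20\theta$. The family $\X$ is finite because it carries the finite family $\F$. So we may choose $N\geq L$ such that Proposition~\ref{prop:pa} holds for all $n\geq N$ and all non-annular components of members of $\X$. Fix $n\geq N$ and $X\in\X$, and write $\Delta=\Delta_X^{(n)}$.

\step{Step 1: The structure of $R_X$.} The groups $\Phi_Z$, for the non-annular components $Z$ of $X$, lie in $R_X$. They commute with each other and with $\Delta$. By Proposition~\ref{prop:pa}(1), each $h\in R_X$ can be written as
\[
h=\Big(\prod_Z\phi_Z\Big)\,t,\qquad\text{with }\phi_Z\in\Phi_Z\text{ and }t\in R_X\cap\Delta .
\]
The element $h$ acts on $\calC(Z)$ as $\phi_Z$ does, so by Proposition~\ref{prop:pa}(2) this expression is unique. The group $R_X\cap\Delta$ contains a nontrivial power of the twist about each annular component of $X$, so it is isomorphic to $\Z^{a_X}$. Thus $R_X\cong F_\infty^{b_X}\times\Z^{a_X}$. Since $R_{gX}=gR_Xg^{-1}$, this proves (2).

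\step{Step 2: Spinning.} We claim that if $h\neq1$, then for some component $Z$ of $X$ it moves every vertex of $\calC(Z)$ at least $L$. If some $\phi_Z$ is nontrivial, this is Proposition~\ref{prop:pa}(2). Otherwise $h=t$, and the twist $T$ about some annular component $Z$ occurs in $t$ with an exponent $k$ satisfying $|k|\geq n$. Choose a curve $\gamma$ that crosses $Z$ and misses the other annular components. Then $t^m\pi_Z(\gamma)=T^{km}\pi_Z(\gamma)$ for all $m$, so $t$ has translation length $|k|\geq L$ on $\calC(Z)$. This proves the claim.

It follows that $d_X(Y,hY)\geq L$ for all $Y\neq X$. By equivariance, the family $\{R_Y\}$ is $L$--spinning. It generates $\ncl{\F^{(n)}}_G$, so Theorem~\ref{thm:spin} gives (1) for one set of representatives. Changing the representatives replaces each factor by an isomorphic one.

\step{Step 3: The converse.} Now drop (A) and (B), and suppose that (2) holds for some $n\geq1$. Fix $Y\in G\cdot\X$. The twists about the distinct curves of $\partial Y$ form a basis for a free abelian group \cite[Lemma 3.17]{FM}. This group commutes with $R_Y$ and has $\Delta_Y$ as a direct factor. By (2) the center of $R_Y$ is $\Z^{a_Y}$, and it contains $R_Y\cap\Delta_Y\cong\Z^{a_Y}$. Hence every central element of $R_Y$ has a nonzero power in $\Delta_Y$.

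For $t$ as in \eqref{eq:t}, the element $t^n=f^{\mp n}(f')^n$ is central in $R_Y$. So a nonzero power of $t$ lies in $\Delta_Y$, and therefore so does $t$. This is (B).

Finally, suppose that $G_Z$ is virtually cyclic for a non-annular component $Z$ of $Y$. Then all elements of $\F_Z$ have the same axis, so they commute by \eqref{eq:t}. For $f\in\F_Z$, the element $f^n$ is then central in $R_Y$. But no nonzero power of a partial pseudo-Anosov lies in $\Delta_Y$. This contradiction proves (A).
\end{proof}

\end{document}
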